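\documentclass{article}
\usepackage[a4paper, margin=1.3in]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{deff}[theo]{Definition}
\newtheorem{alg}[theo]{Algorithm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\vol}{\operatorname{vol}}

\title{Linear systems can be stabilised by arbitrarily coarse quantisers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Elia and Mitter determined the least density of input levels with which an unstable linear system can be stabilised, assuming that stability is certified by a quadratic Lyapunov function. We show that without this assumption the least density is zero. For every stabilisable system and all but countably many $\lambda>1$, however large, we construct a static state feedback with input levels $0$ and $\pm\lambda^m$ that is globally and robustly exponentially stabilising. A quantiser of density zero achieves global asymptotic stability. We also prove that the exceptional ratios cannot all be admitted, and that exponential stability requires a positive density.
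\end{abstract}

\section{Introduction}

A linear system
\begin{equation}\label{eq:plant}
 x_{n+1}=Ax_n+Bu_n,\qquad x_n\in\R^d,\quad u_n\in\R^k,
\end{equation}
whose unstable modes are controllable can be stabilised by a linear feedback. When the actuator only offers a discrete set of values, a basic question is how sparse this set may be. Elia and Mitter \cite{EM01} measured sparseness by the \textit{density} of a feedback $u=\kappa(x)$, which up to normalisation is
\[
 \operatorname{dens}(\kappa)=\limsup_{\epsilon\to0}
 \frac{\#\{u\in\kappa(\R^d):\ \epsilon\le |u|\le 1/\epsilon\}}{\ln(1/\epsilon)}.
\]
For a single input, they minimised the density over all feedbacks that make some quadratic form decrease along orbits. The optimal levels are $0$ and $\pm\lambda^m$, $m\in\Z$, and the critical ratio is
\begin{equation}\label{eq:EM}
 \lambda^*=\frac{\mathcal M+1}{\mathcal M-1},
\end{equation}
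where $\mathcal M$ is the product of the moduli of the unstable eigenvalues of $A$. Thus a very unstable plant appears to need very closely spaced levels.

The bound \eqref{eq:EM} is a standard benchmark in quantised control. Fu and Xie \cite{FX05} recovered it from a sector condition, and systems with two inputs are studied in \cite{EF02}. Less conservative Lyapunov functions have been proposed for a quantiser composed with a linear gain \cite{GC08, ZDL10}. Other schemes economise on levels by changing the problem: they rescale the levels as time passes \cite{BL00}, or only bring almost every state into a fixed small interval \cite{FZ03} (see also \cite{Del90}). These works leave open whether the plant itself imposes a positive lower bound on the density, or whether such a bound comes from the quadratic Lyapunov function. We know of no earlier answer, even for $d=1$. Here we prove that the plant imposes no such bound.

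For $\lambda>1$, let
\[
 \U_\lambda=\{0\}\cup\{\pm\lambda^m\e_j:\ m\in\Z,\ 1\le j\le k\},
\]
where $\e_1,\dots,\e_k$ is the standard basis of $\R^k$. A \textit{$\lambda$-quantiser} is an odd, piecewise constant feedback with values in $\U_\lambda$ that commutes with multiplication by $\lambda$ (see Definition \ref{def:quantiser}). Its density is at most $4k/\ln\lambda$. Our first statement reduces the construction of such a feedback to an open-loop problem.

\begin{theo}\label{theo:criterion}
Suppose that for every $x_0\in\R^d$ there are inputs $u_n\in\U_\lambda$ for which the solution of \eqref{eq:plant} tends to $0$. Then there are a $\lambda$-quantiser $\kappa$, an even function $V:\R^d\to\R$ and constants $c,C>0$, $\theta\in(0,1)$ such that
\begin{equation}\label{eq:lyap}
 c|x|\le V(x)\le |x| \quad\text{and}\quad
 V(Ax+B\kappa(x)+w)\le\theta V(x)+C|w|
\end{equation}
for all $x,w\in\R^d$. In particular, the closed loop is globally exponentially stable.
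\end{theo}

The difficulty lies in finding the inputs. Consider the scalar system $x_{n+1}=ax_n+u_n$ with $a>1$ and $\ln a/\ln\lambda$ irrational. If we wait long enough, the state comes within any given relative error $\epsilon$ of a level, and one input nearly cancels it. But the wait may last on the order of $1/\epsilon$ steps, and the growth of the state during this time destroys the gain. We therefore \textit{book} the input for later, and immediately start booking further inputs to cancel the error that it will leave. Bookings are made at a fixed pace and are carried out in a different order. The obstacle is then that two bookings may require the same time. We show that each correction can be made with a bounded number of inputs while avoiding a fixed proportion of the times, and that neither this number nor this proportion depends on $\epsilon$. This lets the procedure continue indefinitely, in any dimension, and gives our main result.

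\begin{theo}\label{theo:main}
Let $(A,B)$ be stabilisable, and let $\lambda>1$ satisfy
\begin{equation}\label{eq:nonres}
 \mu^n\ne\lambda^m\quad\text{for every eigenvalue $\mu$ of $A$ and all integers $n,m\ge1$.}
\end{equation}
Then there is a $\lambda$-quantiser for which \eqref{eq:lyap} holds.
\end{theo}

Condition \eqref{eq:nonres} excludes only countably many ratios. For example, for $x_{n+1}=6x_n+u_n$ the bound \eqref{eq:EM} is $7/5$, while Theorem \ref{theo:main} allows $\lambda=7$ and $\lambda=10^{100}$. The ratio $\lambda=6$ really fails (Proposition \ref{prop:resonant}). Letting the ratio grow with the scale, we find that the infimum of the densities is attained.

\begin{theo}\label{theo:zero}
For every stabilisable pair $(A,B)$ there is an odd static feedback of density zero that makes the origin globally asymptotically stable.
\end{theo}

Several ingredients have precedents. The large gain from a single term in the scalar case is the phenomenon behind greedy double-base expansions \cite{DJM98, BI09}. Producing an infinite orbit from a family of sets that is reproduced under iteration is the covering argument for blenders \cite{BD96}. The passage from open-loop controls to a feedback follows a familiar route \cite{CLSS97, AB99, KT04}, and we include a short proof in the form we need. The new ingredients are the bounded corrections that tolerate forbidden times, and the schedule that combines them.

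Section \ref{sec:background} fixes the terminology and proves Theorem \ref{theo:criterion}. Section \ref{sec:algorithm} gives the booking algorithm, using corrections that are built in Section \ref{sec:corrections}. Eigenvalues that are roots of unity need a separate argument, given in Section \ref{sec:unity}. Section \ref{sec:results} proves Theorems \ref{theo:main} and \ref{theo:zero} and examines their sharpness, and Section \ref{sec:discussion} comments on the cost of coarseness.

\section{Background, definitions and proof of Theorem \ref{theo:criterion}}\label{sec:background}

All vector spaces are real, finite-dimensional and Euclidean, quotients carry the quotient norm, and $\N=\{0,1,\dots\}$. Given linear maps $M:X\to X$ and $B:\R^k\to X$, the pair $(M,B)$ is \textit{controllable} if no proper $M$-invariant subspace contains the image of $B$.

Write $\R^d=E^s\oplus E^{cu}$, where the two $A$-invariant summands correspond to the eigenvalues with $|\mu|<1$ and $|\mu|\ge1$. Let $P$ be the projection onto $E^{cu}$ along $E^s$. The pair $(A,B)$ is \textit{stabilisable} if $(A|_{E^{cu}},PB)$ is controllable. This is equivalent to the existence of a stabilising linear feedback.

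\begin{deff}[Quantiser]\label{def:quantiser}
A \textit{$\lambda$-quantiser} is a map $\kappa:\R^d\to\U_\lambda$ such that $\kappa(sx)=s\kappa(x)$ for all $s\in\pm\lambda^\Z$, and such that near each nonzero point the value of $\kappa$ is determined by finitely many affine inequalities.
\end{deff}

Such a map takes finitely many values on the shell $\Sigma=\{1\le|x|\le\lambda\}$. Hence there is $c\in(0,1]$ with
\begin{equation}\label{eq:size}
 c|x|\le|\kappa(x)|\le c^{-1}|x|\quad\text{whenever }\kappa(x)\neq0.
\end{equation}

We describe the feedback by finitely many sets subject to strict inclusions, so that robustness is automatic. Finite families of this kind are used to verify blenders in \cite{HMT26}.

\begin{deff}[Certificate]\label{def:certificate}
A \textit{certificate} is a finite ordered list of triples $(K,u,v)$, where $K\subset\R^d\setminus\{0\}$ is a closed cube, $u\in\U_\lambda$, and $v>0$ is a \textit{weight}, with the following properties.
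\begin{enumerate}
 \item The cubes of weight at most $1$ cover $\Sigma$.
 \item For each triple, $AK+Bu$ is contained either in the ball $\{|y|<v/2\}$, or in the interior of a listed cube of weight $v'<v$.
\end{enumerate}
\end{deff}

\begin{prop}\label{prop:certificate}
If a certificate exists, then so do $\kappa$ and $V$ satisfying \eqref{eq:lyap}.
\end{prop}

\begin{proof}
Call $(sK,su,|s|v)$, for $s\in\pm\lambda^\Z$, the \textit{copies} of a listed triple. Their cubes form a locally finite cover of $\R^d\setminus\{0\}$. For $x\ne0$, let $V(x)$ be the least weight of a copy containing $x$, and let $\kappa(x)$ be the input of that copy. Ties are resolved by the order of the list. This determines the copy, since its weight fixes $|s|$ and $K\cap(-K)=\emptyset$. Put $V(0)=0$ and $\kappa(0)=0$. Then $\kappa$ is a $\lambda$-quantiser and $V(sx)=|s|V(x)$ for $s\in\pm\lambda^\Z$. The first property of a certificate gives $V(x)\le|x|$. Since the list is finite and its cubes are bounded, $V(x)\ge c|x|$ for some $c>0$.

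Let $\theta<1$ be the largest of $1/2$ and the ratios $v'/v$ in the second property. By compactness, there is $\delta>0$ such that the inclusions in that property survive the addition of any $w$ with $|w|\le\delta|x|$, $x\in K$. After scaling, this gives
\[
 V(Ax+B\kappa(x)+w)\le\theta V(x)\quad\text{whenever }|w|\le\delta|x|.
\]
If $|w|>\delta|x|$, the left side is at most $|Ax+B\kappa(x)+w|$, which is bounded by a constant times $|w|$ because of \eqref{eq:size}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:criterion}]
Fix $x_0\in\Sigma$ and inputs in $\U_\lambda$ that drive it to $0$. Let $n\ge1$ be the first time at which $|x_n|<1/4$. Working backwards, choose cubes $K_j$ centred at $x_j$, for $0\le j<n$, that avoid the origin and satisfy
\[
 AK_{n-1}+Bu_{n-1}\subset\{|y|<1/4\},\qquad
 AK_j+Bu_j\subset\operatorname{int}K_{j+1}\quad(j<n-1).
\]
Give $K_j$ the input $u_j$ and the weight $2^{-j/n}\in(1/2,1]$. As $x_0$ varies, the interiors of the cubes $K_0$ cover $\Sigma$. The chains belonging to a finite subcover form a certificate, and Proposition \ref{prop:certificate} applies.
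\end{proof}

\section{General algorithm}\label{sec:algorithm}

Steering a state to the origin amounts to expanding it in negative powers of $A$ with digits in $\U_\lambda$. From now until Section \ref{sec:results}, $M:X\to X$ is invertible with spectral radius at most $1$. In particular, $\|M^n\|$ grows at most polynomially.

\begin{deff}[Expandable pair]
The pair $(M,B)$ is \textit{expandable} if there are $C>0$ and $\rho\in(0,1)$ such that every $x\in X$ can be written as
\[
 x=\sum_{n\ge0}M^nBu_n,\qquad u_n\in\U_\lambda,\quad |u_n|\le C\rho^n|x|.
\]
\end{deff}

Because $\U_\lambda$ is invariant under multiplication by $\lambda$, it is enough to expand the vectors with $|x|\le1$, with the bound $|u_n|\le C\rho^n$.

We will give different tasks to different residue classes of times. The following form of the classical sampling criterion shows that a single class retains controllability.

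\begin{lemma}\label{lemma:sampling}
If $(M,B)$ is controllable and $R$ is a sufficiently large prime, then $(M^R,M^rB)$ is controllable for every $r\in\Z$.
\end{lemma}

\begin{proof}
For all large primes $R$, distinct eigenvalues of $M$ have distinct $R$-th powers. Near each $\nu^R$, where $\nu$ is an eigenvalue, take the branch of the $R$-th root that sends $\nu^R$ to $\nu$. The holomorphic functional calculus then expresses $M$ as a polynomial in $M^R$, which may be taken real. So an $M^R$-invariant subspace is invariant under $M$ and $M^{-1}$. If it contains the image of $M^rB$, it contains that of $B$ and equals $X$.
\end{proof}

The next definition describes the corrections that the algorithm uses. It is essential that $p$ and $\eta$ are chosen before $\varrho$ and $\epsilon$.

\begin{deff}[Adjustable subspace]\label{def:adjustable}
Let $N:Y\to Y$ be linear and $b\in Y$. A subspace $Z\subset Y$ is \textit{adjustable by $b$}, with constants $p\in\N$ and $\eta>0$, if for all $\varrho,\epsilon>0$ there are a non-empty finite interval $W\subset\N$ and a finite set $S\subset\pm\lambda^\Z$ with the following property. For every $z\in Z$ with $|z|\le\varrho$ and every $F\subset W$ with $\#F\le\eta\,\#W$, there are distinct $n_1,\dots,n_p\in W\setminus F$ and $s_1,\dots,s_p\in S$ such that
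\[
 \Bigl|z-\sum_{j=1}^p s_jN^{n_j}b\Bigr|\le\epsilon.
\]
\end{deff}

We call $W$ the \textit{window} and $F$ the set of \textit{forbidden times}.

\begin{lemma}\label{lemma:adjustable}
Let $N:Y\to Y$ be invertible, and suppose that no positive power of an eigenvalue of $N$ lies in $\lambda^\Z$. For every nonzero $b\in Y$, there is a nonzero $N$-invariant subspace that is adjustable by $b$.
\end{lemma}

The proof is given in Section \ref{sec:corrections}. Assuming it, we construct the expansions.

\begin{prop}\label{prop:expand}
Suppose that $(M,B)$ is controllable and that no positive power of an eigenvalue of $M$ lies in $\lambda^\Z$. Then $(M,B)$ is expandable.
\end{prop}

\begin{proof}
Choose a prime $R\ge\dim X$ as in Lemma \ref{lemma:sampling}, and put $N=M^R$.

\medskip\noindent\textit{Layers.}
We build $N$-invariant subspaces $0=X_0\subsetneq X_1\subsetneq\dots\subsetneq X_J=X$. If $X_{i-1}\ne X$, controllability of $(N,M^{i-1}B)$ provides an index $j(i)$ such that
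\[
 b_i=M^{i-1}B\e_{j(i)}\notin X_{i-1}.
\]
Apply Lemma \ref{lemma:adjustable} in the quotient $X/X_{i-1}$. It yields $X_i$ such that $X_i/X_{i-1}$ is adjustable by the image of $b_i$, with constants $p_i,\eta_i$. The process stops with $J\le\dim X\le R$. Fix, in this order,
\begin{equation}\label{eq:constants}
 \text{an integer }D\ge\max_i \frac{p_i}{\eta_i},\qquad
 \epsilon=\frac{1}{\lambda\|N^{-D}\|}.
\end{equation}

\noindent\textit{One correction.}
Set $\varrho_J=1$. For $i=J,J-1,\dots,1$, let $W_i,S_i$ be given by Definition \ref{def:adjustable} for $X_i/X_{i-1}$, with radius $\varrho_i$ and error $\epsilon/J$. Then set
\[
 \varrho_{i-1}=\varrho_i+\epsilon+p_i\max\{|sN^nb_i|:\ s\in S_i,\ n\in W_i\}.
\]
We claim that if $|y|\le1$ and $F_i\subset W_i$ satisfy $\#F_i\le\eta_i\#W_i$, then there is a sum
\begin{equation}\label{eq:correction}
 \sigma=\sum_{i=1}^J\sum_{j=1}^{p_i}s_{ij}N^{n_{ij}}b_i
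 \quad\text{with}\quad |y-\sigma|\le\epsilon,
\end{equation}
where $s_{ij}\in S_i$ and, for each $i$, the $n_{ij}$ are distinct elements of $W_i\setminus F_i$.

Start from $z_J=y$. Given $z_i\in X_i$ with $|z_i|\le\varrho_i$, adjustability provides the $i$-th inner sum $\sigma^{(i)}$ with $\operatorname{dist}(z_i-\sigma^{(i)},X_{i-1})\le\epsilon/J$. Let $z_{i-1}$ be the point of $X_{i-1}$ nearest to $z_i-\sigma^{(i)}$. Then $|z_{i-1}|\le\varrho_{i-1}$, so the construction continues. It ends with $z_0=0$, and adding the $J$ errors proves the claim.

\medskip\noindent\textit{The schedule.}
Let $|x|\le1$. Each layer keeps its own list of booked times, initially empty.

\begin{alg}\label{alg:main}
Put $y_0=x$. For $t=0,1,2,\dots$:
\begin{enumerate}
 \item Let $F_i$ be the set of $n\in W_i$ such that $tD+n$ is already booked in layer $i$.
 \item Choose a correction $\sigma_t$ of $y_t$ as in \eqref{eq:correction}.
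 \item Book the times $tD+n_{ij}$ in layer $i$.
 \item Set $y_{t+1}=\lambda N^{-D}(y_t-\sigma_t)$.
\end{enumerate}
\end{alg}

We check that the following condition holds at the start of every round:
\begin{itemize}
 \item[(I)] $|y_t|\le1$, no time has been booked twice in the same layer, and
 \[
  x=\sum_{t'<t}\lambda^{-t'}N^{t'D}\sigma_{t'}+\lambda^{-t}N^{tD}y_t.
 \]
\end{itemize}
It holds for $t=0$. An earlier round $t'$ booked $p_i$ times in $t'D+W_i$, and this interval meets $tD+W_i$ only if $(t-t')D<\#W_i$. Hence
\[
 \#F_i\le \frac{p_i\,\#W_i}{D}\le\eta_i\,\#W_i,
\]
so step 2 is possible. By \eqref{eq:constants}, $|y_{t+1}|\le\lambda\|N^{-D}\|\epsilon=1$. The other two parts of (I) follow from steps 1 and 4.

The last term in (I) tends to zero. Thus $x$ is the absolutely convergent sum, over all rounds, of the terms
\[
 \lambda^{-t}s_{ij}N^{tD+n_{ij}}b_i=M^nB\bigl(\lambda^{-t}s_{ij}\e_{j(i)}\bigr),
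 \qquad n=R(tD+n_{ij})+i-1.
\]
Different layers occupy different residue classes modulo $R$, so by (I) no exponent $n$ occurs twice. Let $u_n$ be the vector in parentheses if $n$ occurs, and $u_n=0$ otherwise. Since the sets $W_i$ and $S_i$ are finite and fixed, $|u_n|\le C\lambda^{-n/(RD)}$ with $C$ independent of $x$.
\end{proof}

\section{Construction of corrections}\label{sec:corrections}

This section proves Lemma \ref{lemma:adjustable}. For large $n$, the vectors $\lambda^mN^nb$ of bounded size lie close to an orbit of a Lie group. We show that differences of sums of points on this orbit fill a ball, even after a set of small measure is removed, and then return to integer times by equidistribution.

\subsection*{The dominant subspace}

By the Jordan decomposition, $N^nb=\sum_\nu\nu^np_\nu(n)$, where $\nu$ runs over the complex eigenvalues and each $p_\nu$ is a polynomial with values in the generalised eigenspace of $\nu$. Let $r$ be the largest modulus for which $p_\nu\ne0$. Among the eigenvalues of modulus $r$, let $\mathcal E$ consist of those for which $p_\nu$ has the largest degree, say $q$.

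The leading coefficient $w_\nu$ of $p_\nu$ is an eigenvector for $\nu$. Let $Z$ be the space of real vectors in $\bigoplus_{\nu\in\mathcal E}\mathbb Cw_\nu$, and put $w=\sum_{\nu\in\mathcal E}w_\nu\in Z$. Then $Z$ is nonzero and $N$-invariant, and
\begin{equation}\label{eq:asymptotic}
 N^nb=n^q\bigl(N^nw+o(r^n)\bigr)\qquad(n\to\infty).
\end{equation}
Adjustability does not depend on the norm, so we may assume that $r^{-1}N|_Z$ is orthogonal. Write $\ell=\dim Z$.

Let $H$ be the closure in $\mathrm{GL}(Z)$ of the group generated by $N|_Z$ and $\lambda I$. It is an abelian Lie subgroup of $\R_{>0}\cdot\mathrm O(Z)$. The quotient $G=H/\lambda^\Z$ is compact, and the powers of the image $g$ of $N|_Z$ are dense in it. Denote the quotient map by $\pi$ and the Haar probability measure of $G$ by $\mathfrak m$. We also write $\mathfrak m$ for its lift to $H$.

\subsection*{A submersion}

Each element of $H$ acts on $w_\nu$ by a scalar, which defines a character $\chi_\nu$ of $H$. This character is non-trivial on the identity component $H_0$. Indeed, $H_0\lambda^\Z$ has finite index in $H$, so it contains $N^n|_Z$ for some $n\ge1$. If $\chi_\nu$ were trivial on $H_0$, we would get $\nu^n\in\lambda^\Z$, contrary to the hypothesis.

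Let $\mathfrak h$ be the Lie algebra of $H$, and consider the span of the vectors $\xi hw$, where $\xi\in\mathfrak h$ and $h\in H$. This span is $N$-invariant, and for each $\nu\in\mathcal E$ it contains a vector with nonzero $w_\nu$-coordinate. Since the eigenvalues of $N|_Z$ are simple, it equals $Z$. Choosing a basis among these vectors, we find a point of $H^\ell$ at which
\[
 \Psi:H^\ell\to Z,\qquad \Psi(h_1,\dots,h_\ell)=h_1w+\dots+h_\ell w,
\]
is a submersion. Fix an integer $a\ge1$ such that this point is interior to $H_*^\ell$, where $H_*$ is the compact set $\{h\in H:\lambda^{-a}\le\|h\|\le\lambda^a\}$.

The next lemma is a version of Steinhaus's theorem on difference sets.

\begin{lemma}\label{lemma:steinhaus}
There are $\beta,\delta>0$ with the following property. If $E_1,\dots,E_{2\ell}\subset G$ are compact and $\mathfrak m(E_i)\ge1-\beta$, then every $z\in Z$ with $|z|\le\delta$ can be written as
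\[
 z=\sum_{i=1}^{\ell}h_iw-\sum_{i=\ell+1}^{2\ell}h_iw,
 \qquad h_i\in H_*\cap\pi^{-1}(E_i).
\]
\end{lemma}

\begin{proof}
By the local form of a submersion and Fubini's theorem, there are a ball $Q\subset Z$ and $c>0$ such that
\[
 \mathfrak m^{\otimes\ell}\bigl(H_*^\ell\cap\Psi^{-1}(T)\bigr)\ge c\vol(T)
 \quad\text{for every Borel set }T\subset Q.
\]
Let $T_1$ be the compact set $\Psi\bigl(\prod_{i\le\ell}(H_*\cap\pi^{-1}E_i)\bigr)$, and define $T_2$ in the same way from the remaining indices. A point of $H_*^\ell$ that is sent into $Q\setminus T_1$ has some coordinate with $\pi(h_i)\notin E_i$. As $\pi$ is at most $(2a+1)$-to-one on $H_*$,
\[
 c\vol(Q\setminus T_1)\le \ell\,\mathfrak m(H_*)^{\ell-1}(2a+1)\beta,
\]
and likewise for $T_2$. Choose $\beta$ so that $T_1$ and $T_2$ each miss at most a quarter of the volume of $Q$. Choose $\delta$ so that $Q\cap(Q+z)$ has more than half of the volume of $Q$ whenever $|z|\le\delta$. Then $T_1$ meets $T_2+z$.
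\end{proof}

\subsection*{Integer times}

\begin{proof}[Proof of Lemma \ref{lemma:adjustable}]
We show that $Z$ is adjustable with $p=2\ell$ and $\eta=\beta/(4\ell)$. Multiplying $S$ by a power of $\lambda$ scales the radius and the error together. So it suffices to treat $\varrho=\delta$ and an arbitrary $\epsilon>0$.

Fix $\tau\le\lambda^{-a}/2$ with $0<\tau|w|\le\epsilon/(4\ell)$. The group $G$ is a finite union of tori, so it can be partitioned into finitely many arbitrarily small cells of positive measure with null boundaries. We take the cells so small that, whenever $h\in H_*$ and both $\pi(h)$ and $g^n$ lie in the closure of one cell, there is $m\in\Z$ with
\begin{equation}\label{eq:lift}
 \|\lambda^mN^n|_Z-h\|\le\tau.
\end{equation}
In that case
\begin{equation}\label{eq:range}
 \lambda^{-a}/2\le\lambda^mr^n\le2\lambda^a.
\end{equation}
Translation by $g$ is uniquely ergodic, so visiting frequencies of the cells converge uniformly \cite[Chapter 6]{Wal82}. Hence there is $L$ such that, for each cell $\Delta$, any $L$ consecutive integers include at least $L\mathfrak m(\Delta)/2$ values of $n$ with $g^n\in\Delta$.

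The window will be $W=[n_0,n_0+2\ell L)\cap\N$. If $q\ge1$, take $n_0=\lceil\lambda^{j/q}\rceil$ with $j$ large. If $q=0$, take $j=0$ and $n_0$ large. In both cases $\lambda^{-j}n^q\to1$ uniformly on $W$ as $n_0\to\infty$. By \eqref{eq:asymptotic}, we can therefore fix $n_0$ and $j$ so that
\begin{equation}\label{eq:replace}
 |\lambda^{m-j}N^nb-\lambda^mN^nw|\le\frac{\epsilon}{4\ell}
\end{equation}
for all $n\in W$ and all $m$ satisfying \eqref{eq:range}. There are finitely many such pairs $(n,m)$. Let $S$ consist of the corresponding numbers $\pm\lambda^{m-j}$.

Now let $F\subset W$ have at most $\eta\,\#W=\beta L/2$ elements. Split $W$ into intervals $I_1,\dots,I_{2\ell}$ of length $L$. Let $E_i$ be the union of the closures of those cells that contain $g^n$ for some $n\in I_i\setminus F$. Each other cell $\Delta$ accounts for at least $L\mathfrak m(\Delta)/2$ elements of $F$, so
\[
 1-\mathfrak m(E_i)\le 2\,\#F/L\le\beta.
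\]
Given $z\in Z$ with $|z|\le\delta$, take $h_1,\dots,h_{2\ell}$ from Lemma \ref{lemma:steinhaus}. By \eqref{eq:lift} and \eqref{eq:replace}, each $h_iw$ is within $\epsilon/(2\ell)$ of $\lambda^{m_i-j}N^{n_i}b$ for some $n_i\in I_i\setminus F$, with $\pm\lambda^{m_i-j}\in S$. The $n_i$ are distinct because the $I_i$ are disjoint. Summing with the appropriate signs approximates $z$ to within $\epsilon$.
\end{proof}

\section{Eigenvalues that are roots of unity}\label{sec:unity}

Proposition \ref{prop:expand} does not cover integrators and other modes whose eigenvalues are roots of unity. We control these modes greedily in one residue class, and act on the others through pairs of inputs whose effects on them cancel exactly. Multiplying well-separated digits by an annihilating polynomial is a standard device; see for instance \cite{Mar26}.

\begin{lemma}\label{lemma:finite}
If $(N,B)$ is controllable and $N^h=I$ for some $h\ge1$, then $(N,B)$ is expandable.
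\end{lemma}

\begin{proof}
The nonzero vectors among $N^nB\e_j$, with $0\le n<h$ and $1\le j\le k$, span the space. So there is $c\in(0,1]$ such that every $y\neq0$ satisfies $|\langle y,v\rangle|\ge c|y||v|$ for one of these vectors $v$. Choose $s\in\pm\lambda^\Z$ with $s=\vartheta\langle y,v\rangle/|v|^2$ and $\lambda^{-1}<\vartheta\le1$. Then $|s|\le|y|/|v|$ and
\[
 |y-sv|^2=|y|^2-(2\vartheta-\vartheta^2)\frac{\langle y,v\rangle^2}{|v|^2}
 \le\Bigl(1-\frac{c^2}{\lambda}\Bigr)|y|^2.
\]
Repeat this with $y-sv$ in place of $y$, stopping if the remainder vanishes. At step $t$ we write $v=N^nB\e_j$ as $N^{th+n}B\e_j$, so that all exponents are distinct. The remainders and the digits decay geometrically.
\end{proof}

\begin{prop}\label{prop:general}
Suppose that $(M,B)$ is controllable and that $\nu^n\lambda^m\ne1$ for every eigenvalue $\nu$ of $M$ and all $n,m\ge1$. Then $(M,B)$ is expandable.
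\end{prop}

\begin{proof}
We use induction on $\dim X$, the case $X=0$ being trivial. Recall that all eigenvalues have modulus at most $1$. If none is a root of unity, then none has a positive power in $\lambda^\Z$, and Proposition \ref{prop:expand} applies.

Otherwise, choose $h\ge1$ such that $X'=(I-M^h)X$ is a proper subspace. Take a prime $R>h+1$ as in Lemma \ref{lemma:sampling}, and put $N=M^R$. The pair induced by $(N,B)$ on $X/X'$ satisfies the hypotheses of Lemma \ref{lemma:finite}. So for every $x\in X$ there are digits $u_n\in\U_\lambda$, with $|u_n|\le C\rho^n|x|$, such that
\[
 x'=x-\sum_{n\ge0}N^nBu_n\in X',\qquad |x'|\le C'|x|.
\]
The map $I-M^h$ commutes with $N$ and sends $X$ onto $X'$. Since $(N,MB)$ is controllable, so is $\bigl(N|_{X'},(I-M^h)MB\bigr)$. The eigenvalues of $N|_{X'}$ inherit the hypotheses, so by induction $x'$ has an expansion for this pair, with digits $u_n'$. Altogether,
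\[
 x=\sum_{n\ge0}\bigl(M^{Rn}Bu_n+M^{Rn+1}Bu'_n-M^{Rn+h+1}Bu'_n\bigr).
\]
The three families of exponents lie in different classes modulo $R$, so this is an expansion of the required form.
\end{proof}

\section{Results}\label{sec:results}

\begin{proof}[Proof of Theorem \ref{theo:main}]
Let $M=(A|_{E^{cu}})^{-1}$. It has the same invariant subspaces as $A|_{E^{cu}}$, so $(M,PB)$ is controllable. By \eqref{eq:nonres} and Proposition \ref{prop:general}, this pair is expandable. Given $x_0$, write
\[
 -APx_0=\sum_{j\ge0}M^jPBu_j
\]
with exponentially decaying $u_j\in\U_\lambda$, and use these digits as inputs in \eqref{eq:plant}. Then
\[
 Px_n=M^{1-n}\Bigl(APx_0+\sum_{j<n}M^jPBu_j\Bigr)=-\sum_{j\ge n}M^{j-n+1}PBu_j\longrightarrow0.
\]
The component of $x_n$ in $E^s$ solves a stable linear recursion with decaying input, so it also tends to zero. Theorem \ref{theo:criterion} completes the proof.
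\end{proof}

The disturbance term in \eqref{eq:lyap} shows that the construction does not need exact knowledge of the plant or of the state.

\begin{cor}\label{cor:robust}
The quantiser $\kappa$ of Theorem \ref{theo:main} exponentially stabilises every pair $(A',B')$ close enough to $(A,B)$. Moreover, if $u_n=\kappa(x_n+e_n)$ in \eqref{eq:plant} and the errors $e_n$ decay exponentially, then so does $x_n$.
\end{cor}

\begin{proof}
For the first claim take $w=(A'-A)x+(B'-B)\kappa(x)$ in \eqref{eq:lyap}. By \eqref{eq:size}, $C|w|\le(1-\theta)V(x)/2$ for nearby pairs. For the second, $\hat x_n=x_n+e_n$ satisfies $\hat x_{n+1}=A\hat x_n+B\kappa(\hat x_n)+e_{n+1}-Ae_n$, and we apply \eqref{eq:lyap} to $\hat x_n$.
\end{proof}

In particular, a detectable plant can be stabilised from its output by combining $\kappa$ with a linear observer. Also, for each fixed $\lambda>1$, the pairs $(A,B)$ that some $\lambda$-quantiser stabilises include an open set of full measure. Indeed, the pairs that are uncontrollable or violate \eqref{eq:nonres} lie in countably many proper algebraic subsets.

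\begin{proof}[Proof of Theorem \ref{theo:zero}]
Choose ratios $\lambda_j$, $j\in\Z$, that satisfy \eqref{eq:nonres} and tend to infinity as $|j|\to\infty$. Let $\kappa_j,V_j$ be given by Theorem \ref{theo:main}, and let $c_j\in(0,1]$ serve as the constant $c$ in both \eqref{eq:lyap} and \eqref{eq:size}. Define
\[
 t_0=1,\qquad t_j=e^{1+|j|}c_{j-1}^{-2}c_{j+1}^{-1}\,t_{j-1},\qquad
 \Omega_j=\{V_j\le t_j\}\qquad(j\in\Z).
\]
Then $\{|x|\le t_j\}\subset\Omega_j\subset\{|x|\le t_j/c_j\}\subset\Omega_{j+1}$. The sets $\Omega_j$ have union $\R^d$ and intersection $\{0\}$. Put $\kappa=\kappa_j$ on $\Omega_j\setminus\Omega_{j-1}$, and $\kappa(0)=0$. This feedback is odd.

Every $\Omega_j$ is forward invariant for the closed loop, so the origin is Lyapunov stable. No orbit stays in $\Omega_j\setminus\Omega_{j-1}$ forever, because $V_j$ decays geometrically there. Hence every orbit tends to the origin.

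The nonzero values taken on $\Omega_j\setminus\Omega_{j-1}$ belong to $\U_{\lambda_j}$ and have norms in
\[
 J_j=[c_jt_{j-1},\,c_j^{-2}t_j].
\]
By construction, $\min J_{j+1}=e^{1+|j|}\max J_{j-1}$. So each positive number lies in at most two of these intervals, and only $O(\sqrt{\ln(1/\epsilon)})$ of them meet $[\epsilon,1/\epsilon]$. An interval of logarithmic length $\Lambda$ contains the norms of at most $2k(1+\Lambda/\ln\lambda_j)$ elements of $\U_{\lambda_j}$.

Fix $\lambda>1$. The finitely many indices with $\lambda_j<\lambda$ contribute finitely many values. The number of values with norm in $[\epsilon,1/\epsilon]$ is therefore at most
\[
 \frac{8k\ln(1/\epsilon)}{\ln\lambda}+O\bigl(\sqrt{\ln(1/\epsilon)}\bigr).
\]
As $\lambda$ is arbitrary, $\operatorname{dens}(\kappa)=0$.
\end{proof}

We now show that asymptotic stability cannot be replaced by exponential stability in Theorem \ref{theo:zero}, and that \eqref{eq:nonres} cannot be omitted from Theorem \ref{theo:main}.

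\begin{prop}\label{prop:positive}
Suppose that $B$ is injective and that $A$ has an eigenvalue $\mu$ with $|\mu|>1$. If all orbits under a feedback $\kappa$ satisfy $|x_n|\le C|x_0|$, then $\operatorname{dens}(\kappa)>0$.
\end{prop}

\begin{proof}
Let $\phi\neq0$ be a complex linear form with $\phi A=\mu\phi$, and let $z$ be a real unit vector with $\phi z\ne0$. For the orbit of $x_0=rz$, boundedness gives
\[
 r\,\phi z=-\sum_{j\ge0}\mu^{-j-1}\phi Bu_j.
\]
Thus some $|u_j|$ is at least $c_1r$. On the other hand, $Bu_j=x_{j+1}-Ax_j$ gives $|u_j|\le c_2r$ for all $j$. The constants $c_1,c_2>0$ do not depend on $r$. So every interval $[c_1r,c_2r]$ contains the norm of a value of $\kappa$, and the density is positive.
\end{proof}

\begin{prop}\label{prop:resonant}
Let $a>3+2\sqrt2$, and let $\lambda$ be a positive integer power of $a$. For Lebesgue almost every $x_0\in\R$, no inputs in $\U_\lambda$ keep the solution of $x_{n+1}=ax_n+u_n$ bounded.
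\end{prop}

\begin{proof}
A bounded solution has $|u_n|\le a^K$ for some integer $K$, and $-ax_0=\sum_n u_na^{-n}$. Each nonzero term is $\pm a^{K-m_n}$ for an integer $m_n\ge n$. Fix $L\ge1$. At most $L$ terms have $m_n<L$, so their sum is
\[
 a^K\sum_{m=0}^{L-1}c_ma^{-m},\qquad c\in\Z^L,\quad\|c\|_1\le L.
\]
The other terms contribute at most $(L+2)a^{K-L}$ in absolute value. With $t=\sqrt2-1$, the number of vectors $c$ is at most
\[
 t^{-L}\sum_{c\in\Z^L}t^{\|c\|_1}=\Bigl(\frac{1+t}{t(1-t)}\Bigr)^L=(3+2\sqrt2)^L.
\]
Letting $L\to\infty$ shows that, for each $K$, the possible values of $x_0$ form a null set.
\end{proof}

\section{Discussion}\label{sec:discussion}

The least quantisation density of a stabilisable linear system is zero, and it is approached by logarithmic quantisers that stabilise exponentially and robustly. The bound \eqref{eq:EM} therefore measures the cost of a quadratic Lyapunov function. Without that requirement, success is not even monotone in the ratio of the levels, as the plant $x_{n+1}=6x_n+u_n$ shows for $\lambda=6$ and $\lambda=7$.

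There is no conflict with the data-rate theorems \cite{NE04, TM04, KPRS}. The density counts the values available to the actuator, and does not count the cells into which the controller divides the state space. Our controller distinguishes many cells at each scale, and conveys information through both the timing and the size of its inputs. In particular, we make no claim about feedbacks obtained by rounding a linear gain to a nearby level.

The price of coarse levels is paid in the transient. The windows in Algorithm \ref{alg:main} may be very long, and the state can grow throughout them. Our proof gives no useful bound on the overshoot, or on the size of the neighbourhood in Corollary \ref{cor:robust}. It would be interesting to determine the least possible overshoot in terms of $A$ and $\lambda$.

Finally, we have not classified the resonant cases. By Corollary \ref{cor:robust}, many plants that violate \eqref{eq:nonres} are stabilised by a $\lambda$-quantiser, while Proposition \ref{prop:resonant} shows that others are not. Deciding exactly which resonances are obstructions remains open, even for scalar systems.

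\end{document}
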